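\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\newtheorem{setup}[thm]{Setup}

\def\m{\mathfrak m}
\def\q{\mathfrak q}
\def\R{\mathcal R}
\def\cO{\mathcal O}
\def\cE{\mathcal E}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\rmK{\mathrm K}
\def\rmH{\mathrm H}
\def\rma{\mathrm a}
\def\rmo{\mathrm o}
\def\tr{\operatorname{tr}}
\def\height{\operatorname{ht}}
\def\depth{\operatorname{depth}}
\def\Spec{\operatorname{Spec}}
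\def\Proj{\operatorname{Proj}}
\def\Sym{\operatorname{Sym}}

\title[Nearly Gorenstein blow-up algebras in arbitrary dimension]{Nearly Gorenstein blow-up algebras over \\ regular local rings of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the blow-up algebras of an arbitrary ideal $I$ of height at least two are nearly Gorenstein without being Gorenstein. Over a Gorenstein local ring $(A,\m)$, this property of the associated graded ring forces $I$ to have a reduction $J_1J_2$ with $J_1+J_2=\m$; in particular it never occurs for a prime ideal. Over a regular local ring of dimension $d$ we list all such ideals of order two. Every other one has $\m$ as a factor up to reduction, and its order divides $d$ or $d-2$. We also obtain complete lists, in every dimension, for saturated ideals and for finitely supported ideals. The case $d=2$ proves a conjecture of Endo and Yoshida.
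\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the gap between the Gorenstein and the nearly Gorenstein property for blow-up algebras. An ideal $I$ of a Cohen--Macaulay local ring $(A,\m)$ gives rise to the Rees algebra $\R(I)=A[It]$, the extended Rees algebra $\R'(I)=A[It,t^{-1}]$, and the associated graded ring $G(I)=\R'(I)/t^{-1}\R'(I)$. Their Gorenstein properties are tied together by the theorem of Goto and Shimoda \cite{GS} and its extensions \cite{Ik, GN}: when $\height I\ge2$, the ring $\R(I)$ is Gorenstein exactly when $G(I)$ is Gorenstein with $\rma(G(I))=-2$. Many natural ideals fail this condition, which has prompted the study of weaker properties; see \cite{GMTY} for the almost Gorenstein one.

Herzog, Hibi, and Stamate \cite{HHS} call a Cohen--Macaulay ring \emph{nearly Gorenstein} when the trace of its canonical module contains the maximal ideal. We say \emph{strictly nearly Gorenstein} if in addition the ring is not Gorenstein. Endo and Yoshida \cite{EY} took up this property for blow-up algebras. For a non-parameter $\m$-primary ideal of a two-dimensional regular local ring, they proved that $\R(I)$ is nearly Gorenstein just for $I=\m(x,y^n)$, where $\m=(x,y)$. Assuming that $I$ is integrally closed, they proved that $G(I)$ is nearly Gorenstein just for these ideals and the powers of $\m$, and they conjectured that the assumption is superfluous \cite[Conjecture 4.14]{EY}. Their criteria are for $\m$-primary ideals of reduction number one. Outside that case they bounded the $a$-invariant, asked whether the property passes from $\R(I)$ to $G(I)$, and announced that $\R(\m^{d-2})$ is nearly Gorenstein for $A$ regular of dimension $d\ge3$ \cite[Theorem 2.10, Question 1.1, Remark 3.15]{EY}. The general problem behind their work is the following.

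\begin{ques}
Let $A$ be a regular local ring of any dimension. Which ideals of $A$, $\m$-primary or not, have a strictly nearly Gorenstein blow-up algebra?
\end{ques}

We treat this question for all ideals of height at least two, with no assumption on the reduction number, the integral closure, or the characteristic.

Here are the results, in the order in which they are proved. Section 2 expresses the canonical traces through the dualizing sheaf $\omega_X$ of the blow-up $X=\Proj\R(I)$. Section 3 works over any Gorenstein local ring, and shows that the nearly Gorenstein property amounts to a factorization of $I$ on $X$.

\begin{thm}[Theorems \ref{factor} and \ref{rees}, Corollary \ref{rigid}]
Let $(A,\m)$ be a Gorenstein local ring and $I\ne A$ an ideal with $\height I\ge2$.
\begin{itemize}
\item[$(1)$] $G(I)$ is nearly Gorenstein if and only if $\R'(I)$ is, and both are if $\R(I)$ is.
\item[$(2)$] If $G(I)$ is strictly nearly Gorenstein, then $I$ has a reduction $J_1J_2$ with $J_1+J_2=\m$.
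\item[$(3)$] If $A/I$ has positive depth and connected punctured spectrum, then none of the three algebras is strictly nearly Gorenstein.
\end{itemize}
\end{thm}

In Section 4 we find the possible factorizations over a regular local ring. This gives the main result. Write $\cI=I\cO_X$ and $\cM=\m\cO_X$.

\begin{thm}[Theorem \ref{main}]\label{intro}
Let $(A,\m)$ be a $d$-dimensional regular local ring with infinite residue field, and let $I\neq A$ be an ideal of order $\ell$ with $\height I\ge2$. Then $G(I)$ is strictly nearly Gorenstein if and only if one of the following holds, where $x_1,\dots,x_d$ is a suitable regular system of parameters.
\begin{itemize}
\item[$(1)$] $d=2r+1$ and $I=(x_1,\dots,x_r)(x_{r+1},\dots,x_d)$.
\item[$(2)$] $d\in\{2r,2r+2\}$ with $r\ge1$, and $I=P\cdot[(x_1,\dots,x_r)+fP^n]$, where $P$ is $\m$ or $(x_{r+1},\dots,x_d)$, $n\ge0$, $f\notin(x_1,\dots,x_r)$, and $fP^n\ne A$.
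\item[$(3)$] $\ell\ge3$, $G(I)$ is Cohen--Macaulay, $I=\m(I:\m)+\rmH^0(X,\cM\cI)$, and either
$$
\ell\mid d \ \text{ and }\ \omega_X=\cM\,\cI^{-d/\ell},\qquad\text{or}\qquad
\ell\mid d-2 \ \text{ and }\ \omega_X=\cM^{-1}\cI^{-(d-2)/\ell}.
$$
\end{itemize}
\end{thm}

Thus the order is at most $d$ as soon as $d\ge3$. All powers of $\m$ appear in \cite{EY} because every integer divides $d-2=0$. We deduce that a strictly nearly Gorenstein Rees algebra requires order exactly $d$ or $d-2$ (Corollary \ref{reesreg}). The only saturated ideal in the theorem is the edge ideal of the complete bipartite graph in $(1)$ (Corollary \ref{saturated}). For $d=2$ we obtain the conjecture of Endo and Yoshida (Corollary \ref{dim2}).

Case $(3)$ is a criterion and not a list. It contains ideals built from arbitrary complete intersections (Example \ref{examples} $(4)$). It does become a list for finitely supported ideals, the class to which Lipman \cite{L1} extended Zariski's two-dimensional theory. This is shown in Section 5.

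\begin{thm}[Theorem \ref{fs}]
Let $(A,\m)$ be a regular local ring of dimension $d\ge2$ with algebraically closed residue field, and let $I$ be a finitely supported $\m$-primary ideal. Then $G(I)$ is strictly nearly Gorenstein if and only if either $I=\m^\ell$ with $\ell\ge2$ dividing $d$ or $d-2$, or
$$
I=\m\,(x_1,\dots,x_{d-1},x_d^{\,n})^{d-1}
$$
for some regular system of parameters $x_1,\dots,x_d$ and some $n\ge1$.
\end{thm}

The computation of traces degree by degree follows \cite{EY}, and Theorem \ref{factor} extends \cite[Proposition 4.3]{EY}. The passage from $G(I)$ to $\R'(I)$, once $t^{-1}$ is known to lie in the trace, is an instance of a result of Miyazaki quoted in the proof of that proposition; we give a direct argument. The use of $\omega_X$ to study ideals of regular local rings comes from \cite{LT, L3}, and was applied to Gorenstein blow-ups of surfaces in \cite{HNO}. What we add is a connectedness argument that produces the factorization, and a repeated use of adjunction along the two factors that classifies it.

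Throughout, rings and schemes are Noetherian. The order of a nonzero ideal $J$ of a regular local ring is $\rmo(J)=\max\{n\mid J\subseteq\m^n\}$. We put $J^n=A$ for $n\le0$. The graded canonical module of a graded ring $R$ is denoted by $\rmK_R$, and its $a$-invariant by $\rma(R)$.

\section{Preliminaries}

This section collects what we need about traces, duality, and blow-ups.

\begin{defn}[{\cite{HHS}, \cite[Definition 2.3]{EY}}]
Let $R$ be a Cohen--Macaulay graded ring with a unique graded maximal ideal $\mathfrak M$ and with a graded canonical module. Let $\tr(\rmK_R)$ be the sum of the images of all $R$-linear maps $\rmK_R\to R$. Then $R$ is \emph{nearly Gorenstein} if $\mathfrak M\subseteq\tr(\rmK_R)$, and \emph{strictly} so if equality holds.
\end{defn}

The ideal $\tr(\rmK_R)$ defines the non-Gorenstein locus of $R$ \cite[Lemma 2.1]{HHS}.

Let $\sigma:X\to Y$ be a projective birational morphism of Gorenstein schemes. The relative dualizing sheaf $\omega_{X/Y}=\sigma^!\cO_Y$ is invertible, and it is canonically trivial where $\sigma$ is an isomorphism. We use this trivialization to regard $\omega_{X/Y}$ as a fractional ideal sheaf. All equalities between such sheaves are equalities of fractional ideals. For $Y=\Spec A$ we write $\omega_X$. The following standard rules are compatible with localization; see \cite{Ha, LT, L3}.

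\begin{fact}\label{omega}
\begin{itemize}
\item[$(1)$] For a composite $Z\to X\to Y$ one has $\omega_{Z/Y}=\omega_{Z/X}\cdot\omega_{X/Y}\cO_Z$.
\item[$(2)$] If $\sigma$ is finite, then $\omega_{X/Y}\subseteq\cO_X$ is the conductor.
\item[$(3)$] Suppose $\sigma$ is the blow-up of an ideal sheaf $\cN$ that is generated, near each point of $V(\cN)$, by a regular sequence of length $r+1$. Then $\omega_{X/Y}=(\cN\cO_X)^{-r}$. Moreover $\mathbf R\sigma_*((\cN\cO_X)^j)$ equals $\cN^j$ for $j\ge0$, and equals $\cO_Y$ for $-r\le j\le0$.
\end{itemize}
\end{fact}

\begin{setup}\label{setup}
Let $(A,\m)$ be a Gorenstein local ring of dimension $d$, and let $I\ne A$ be an ideal with $\height I\ge2$. Put $\R=\R(I)$, $\R'=\R'(I)$, $G=G(I)$, and $u=t^{-1}$. Let $X=\Proj\R$, $\cI=I\cO_X$, and $\cM=\m\cO_X$. Let $F=\Proj G$ be the exceptional divisor and $X_0\subseteq F$ the closed fiber.

If $\cL$ is a fractional ideal sheaf equal to $\cO_X$ outside $F$, then $\Gamma(\cL)=\rmH^0(X,\cL)$ is an ideal of $\rmH^0(X\setminus F,\cO_X)=A$. We set
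$$
\Gamma_*(\cL)=\bigoplus_{n\in\mathbb Z}\Gamma(\cI^n\cL)\,t^n\subseteq A[t,t^{-1}].
$$
\end{setup}

Every point of $X$ specializes to a point of $X_0$, so equalities of coherent sheaves can be checked at the points of $X_0$. If one of $\R$, $\R'$, $G$ is nearly Gorenstein, then $X$ is Gorenstein at these points, and hence everywhere.

\begin{fact}\label{cm}
\begin{itemize}
\item[$(1)$] $\R$ is Cohen--Macaulay if and only if $G$ is Cohen--Macaulay and $\rma(G)<0$ \cite[Theorem 7.1]{TI}.
\item[$(2)$] Suppose $X$ is Gorenstein. If $\Gamma(\cI^n)=I^n$ and $\rmH^i(X,\cI^n)=\rmH^i(X,\cI^{n+1}\omega_X)=0$ for all $n\ge0$ and $i>0$, then $\R$ is Cohen--Macaulay. This follows from the Sancho de Salas sequence and duality; see \cite[Section 4]{L2}.
\item[$(3)$] If $\R$ is Cohen--Macaulay, then $\rmK_\R\cong\bigoplus_{n\ge1}\Gamma(\cI^n\omega_X)t^n$; see \cite[Section 2]{HS} and compare \cite{GI}.
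\end{itemize}
\end{fact}

\begin{lem}\label{sections}
Assume that $G$ is Cohen--Macaulay and $X$ is Gorenstein.
\begin{itemize}
\item[$(1)$] $\R'=\Gamma_*(\cO_X)$, and $X_0$ is connected.
\item[$(2)$] $\rmK_{\R'}=\Gamma_*(\omega_X)$ and $\tr(\rmK_{\R'})=\Gamma_*(\omega_X)\Gamma_*(\omega_X^{-1})$.
\item[$(3)$] The largest integer $b$ with $\Gamma(\cI^b\omega_X)=A$ is $-\rma(G)-1$. The ring $G$ is Gorenstein if and only if $\omega_X=\cI^{-b}$.
\item[$(4)$] $\tr(\rmK_{\R'})G\subseteq\tr(\rmK_G)$.
\end{itemize}
\end{lem}

\begin{proof}
The ring $\R'$ is Cohen--Macaulay, and $(It)\R'$ has height $\height I\ge2$. Hence $\R'$, its canonical module, and the dual of the latter are the modules of their sections over
$$
W=\Spec\R'\setminus V(It)=\Spec_X\bigoplus_{n\in\mathbb Z}\cI^n .
$$
Since $W$ is a $\mathbb G_m$-torsor over $X$, its dualizing sheaf is the pullback of $\omega_X$. This proves $(2)$ and the first part of $(1)$. As $\rmH^0(X,\cO_X)=A$, Zariski's connectedness theorem gives the second part.

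The formula $\rmK_G\cong(\rmK_{\R'}/u\rmK_{\R'})(-1)$ gives $(4)$ and the first part of $(3)$. Finally, $G$ is Gorenstein if and only if $\rmK_{\R'}$ has a single homogeneous generator. Since $\rmK_{\R'}[t]=A[t,t^{-1}]$, such a generator must be a unit times $t^b$.
\end{proof}

\section{Nearly Gorenstein blow-up algebras over Gorenstein local rings}

We keep Setup \ref{setup} in this section. Let us name the structure that we are going to find.

\begin{defn}
A \emph{canonical factorization} of $I$ consists of proper ideals $J_1,J_2$ of $A$ and an integer $b$ such that $X$ is Gorenstein and, with $\cJ_i=J_i\cO_X$,
$$
\cI=\cJ_1\cJ_2\qquad\text{and}\qquad\omega_X=\cJ_1^{-b-1}\cJ_2^{-b}.
$$
\end{defn}

The first equality makes both $\cJ_i$ invertible and trivial outside $F$. We may always enlarge $J_i$ to $\Gamma(\cJ_i)$, which is again a proper ideal.

\begin{lem}\label{trace}
Assume that $G$ is Cohen--Macaulay and that $(J_1,J_2,b)$ is a canonical factorization with $J_i=\Gamma(\cJ_i)$. Then $b=-\rma(G)-1$, so the factorization is unique. The ideal $T=\tr(\rmK_{\R'})$ contains $u$, and
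$$
T_0=J_1+J_2,\qquad T_1=\bigl[J_1J_2+\Gamma(\cJ_1\cI)+\Gamma(\cJ_2\cI)\bigr]t .
$$
\end{lem}

\begin{proof}
We have $\cI^b\omega_X=\cJ_1^{-1}$. Consider the decreasing sequences of ideals $\kappa_n=\Gamma(\cI^n\cJ_1^{-1})$ and $\lambda_n=\Gamma(\cI^n\cJ_1)$. They satisfy
$$
\kappa_0=A,\quad \kappa_1=J_2,\quad \kappa_2=\Gamma(\cJ_2\cI),\qquad
\lambda_{-1}=A,\quad \lambda_0=J_1,\quad \lambda_1=\Gamma(\cJ_1\cI).
$$
Lemma \ref{sections} gives the value of $b$, and also $T_j=\sum_n\kappa_n\lambda_{j-n}t^j$. The formulas follow.
\end{proof}

The next theorem underlies everything else in the paper.

\begin{thm}\label{factor}
The following are equivalent.
\begin{itemize}
\item[$(1)$] $G$ is strictly nearly Gorenstein.
\item[$(2)$] $\R'$ is strictly nearly Gorenstein.
\item[$(3)$] $G$ is Cohen--Macaulay, and $I$ has a canonical factorization with
$$
J_1+J_2=\m\qquad\text{and}\qquad I=J_1J_2+\Gamma(\cJ_1\cI)+\Gamma(\cJ_2\cI).
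$$
\end{itemize}
Under these conditions $J_1J_2$ is a reduction of $I$.
\end{thm}

\begin{proof}
Lemma \ref{trace} gives $(3)\Rightarrow(2)$. Lemma \ref{sections} $(4)$ gives $(2)\Rightarrow(1)$, since $G$ is Gorenstein if and only if $\R'$ is. The last assertion holds because $J_1J_2\subseteq I$ generates $\cI$.

$(1)\Rightarrow(3)$ Put $b=-\rma(G)-1$ and $\cK=\cI^b\omega_X$. Write $K=\Gamma_*(\cK)=\bigoplus\kappa_nt^n$ and $L=\R':K=\Gamma_*(\cK^{-1})$. Then $\kappa_n=A$ for $n\le0$, and $\kappa_1\ne A$.

The module $\overline K=K/uK$ is a shift of $\rmK_G$. It vanishes in negative degrees, the class $\overline1\in\overline K_0$ is nonzero, and its associated sheaf is the invertible sheaf $\cK|_F$. Since $\overline K$ has positive depth along $G_+$, a homogeneous element of $\overline K$ is determined by the section it defines on $F$.

Say that a point $p\in X_0$ has \emph{index} $j\ge0$ if there are $w\in\overline K_j$ and a $G$-linear map $\varphi:\overline K\to G$ of degree $1-j$ such that $\varphi(w)\in G_1$ does not vanish at $p$. Then $w$ generates the corresponding twist of $\cK|_F$ at $p$, and $\varphi$ is an isomorphism at $p$. Because $G_1\subseteq\tr(\rmK_G)$, every point of $X_0$ has an index.

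\begin{claim}\label{index}
Every point of $X_0$ has index $1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{index}]
Suppose $p$ has indices $j<j'$, given by $(w,\varphi)$ and $(w',\varphi')$. Then $\varphi'(w)$ does not vanish at $p$, and its degree is $1+j-j'\le0$. It is therefore an element of $G_0=A/I$ outside $\m/I$, that is, a unit. This is impossible, since $G$ is not Gorenstein.

Thus the index is well defined. It is locally constant, so it is a constant $j$ on the connected space $X_0$. If $j=0$, Nakayama's lemma gives $\cK=\kappa_0\cO_X=\cO_X$, and $G$ would be Gorenstein. If $j\ge2$, then $\varphi(\overline1)\in G_{1-j}=0$ for each $\varphi$ as above. The germ of $\overline1$ is then zero at every point of $X_0$, so $\overline1=0$, which is false. Hence $j=1$.
\end{proof}

Put $J_2=\kappa_1$. Claim \ref{index} and Nakayama's lemma show that $\cI\cK=J_2\cO_X\subseteq\cO_X$. Hence $uK\subseteq\R'$, that is, $u\in L$.

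Now let $\varphi:\overline K\to G$ be any homogeneous map, and let $s\in\R'$ be a homogeneous lift of $\varphi(\overline1)$. For homogeneous $w\in K$, let $r\in\R'$ be a homogeneous lift of $\varphi(\overline w)$. The identity $\varphi(\overline w)\overline1=\varphi(\overline1)\overline w$ holds for a linear form on an invertible sheaf, so it holds in $\overline K$. This means that
\begin{equation}\label{lift}
r-sw\in uK\subseteq\R'.
\end{equation}
Letting $w$ vary we get $s\in L$, and then $r\in KL$. As $u\in KL$, the ideal $KL=\tr(\rmK_{\R'})$ contains the preimage of $\tr(\rmK_G)$. So $\R'$ is strictly nearly Gorenstein.

Put $J_1=L_0=\Gamma(\cK^{-1})$, and let $p\in X_0$. By Claim \ref{index} we can take $\varphi$ of degree $0$ and $w=ct$ with $c\in J_2$, such that $r=at$ with $a$ a generator of $\cI_p$. Then $s\in J_1$, and \eqref{lift} gives $a-sc\in\kappa_2\subseteq J_2\cI_p$. Thus $sc$ generates $\cI_p$. Since $s\in\cK_p^{-1}$ and $c\in(\cI\cK)_p$, the element $s$ generates $\cK_p^{-1}$.

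Therefore $J_1\cO_X=\cK^{-1}\ne\cO_X$, and $(J_1,J_2,b)$ is a canonical factorization. The two equalities in $(3)$ now follow from Lemma \ref{trace}.
\end{proof}

Whenever $G$ is strictly nearly Gorenstein, $(J_1,J_2,b)$ will denote the canonical factorization with $J_i=\Gamma(\cJ_i)$. We turn to the Rees algebra. The first assertion below answers \cite[Question 1.1 (1)]{EY} over Gorenstein base rings.

\begin{thm}\label{rees}
If $\R$ is nearly Gorenstein, then so are $G$ and $\R'$. The ring $\R$ is strictly nearly Gorenstein if and only if one of the following holds.
\begin{itemize}
\item[$(1)$] $I=\m$, $G$ is Gorenstein, and $\rma(G)\in\{-1,-3\}$.
\item[$(2)$] $G$ is strictly nearly Gorenstein, $b=0$, and $J_2=\m$.
\item[$(3)$] $G$ is strictly nearly Gorenstein, $b=1$, and $J_1=\m$.
\end{itemize}
\end{thm}

\begin{proof}
By Fact \ref{cm} $(1)$ we may assume that $\R$ and $G$ are Cohen--Macaulay, $X$ is Gorenstein, and $b=-\rma(G)-1\ge0$. Put $\Omega_n=\Gamma(\cI^n\omega_X)$ and $\Lambda_n=\Gamma(\cI^n\omega_X^{-1})$.

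By Fact \ref{cm} $(3)$, a map $\rmK_\R\to\R$ of degree $n$ induces a map $\omega_X\to\cI^n$, so it is multiplication by $ct^n$ for some $c\in\Lambda_n$. If $n\ge-1$, every $c\in\Lambda_n$ occurs. If $n\le-2$, then $c$ kills $\Omega_1\supseteq I$, so $c=0$. Hence $S=\tr(\rmK_\R)$ satisfies
$$
S_0=\Omega_1\Lambda_{-1},\qquad S_1=(\Omega_1\Lambda_0+\Omega_2\Lambda_{-1})t .
$$
Both are contained in $\tr(\rmK_{\R'})$. The first assertion now follows from Lemma \ref{sections} $(4)$ and Theorem \ref{factor}. For the second we may thus assume that $G$ is nearly Gorenstein, and we must decide when $S_0=\m$ and $S_1=It$.

If $G$ is Gorenstein, then $\Omega_n=I^{n-b}$ and $\Lambda_n=I^{n+b}$, so $S_0=I^{|b-1|}$. This equals $\m$ exactly when $I=\m$ and $b\in\{0,2\}$, and then $S_1=It$.

Suppose $G$ is strictly nearly Gorenstein. If $b\ge2$, then $S_0\subseteq\Gamma(\cJ_1\cI)\subsetneq I$, so $S_0\ne\m$. Otherwise put $i=2-b$. The values listed in the proof of Lemma \ref{trace} give
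$$
S_0=J_i,\qquad S_1=[J_1J_2+\Gamma(\cJ_i\cI)]t .
$$
If $J_i=\m$, then $\cJ_{3-i}\subseteq\cJ_i$, and $S_1=It$ by Theorem \ref{factor}.
\end{proof}

\begin{cor}\label{rigid}
Assume that $\depth A/I>0$.
\begin{itemize}
\item[$(1)$] If $G$ is strictly nearly Gorenstein, then $I=J_1\cap J_2$ and neither $J_i$ is $\m$-primary. Hence the punctured spectrum of $A/I$ is disconnected.
\item[$(2)$] If $\R$ is nearly Gorenstein, then it is Gorenstein.
\end{itemize}
In particular, if $I\neq\m$ is prime, or if $\depth A/I\ge2$, then each of $\R,\R',G$ is Gorenstein as soon as it is nearly Gorenstein.
\end{cor}

\begin{proof}
$(1)$ We have $I\subseteq J_1\cap J_2$ and $\m(J_1\cap J_2)\subseteq J_1J_2\subseteq I$. Since $I:\m=I$, we get $I=J_1\cap J_2$. If $J_i$ were $\m$-primary, then $J_1J_2\subseteq I$ would give $J_{3-i}\subseteq I$, and so $\cJ_i=\cO_X$, which is absurd. Assertion $(2)$ follows from $(1)$ and Theorem \ref{rees}. The last statement uses Hartshorne's connectedness theorem.
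\end{proof}

The next consequence restricts the singularity of $A$, as \cite[Theorem 3.14]{EY} does for integrally closed ideals in dimension two. Its proof uses an argument of Lipman and Teissier \cite{LT}.

\begin{cor}
Assume that $I\ne\m$ and that $\R$ is strictly nearly Gorenstein. Then $\m^{d-1}\subseteq Q$ for every parameter ideal $Q$ that is a reduction of $\m$. If $A/\m$ is infinite, it follows that $A$ is regular when $d=2$, and has multiplicity at most two when $d=3$.
\end{cor}

\begin{proof}
By Theorem \ref{rees}, $\cM$ is invertible and $\cM\omega_X\supseteq\cO_X$. So $\Gamma(\cM\omega_X)=A$. By duality the natural map $\rmH^d_\m(A)\to\rmH^d_{X_0}(X,\cM^{-1})$ is injective.

Write $Q=(a_1,\dots,a_d)$, and let $z\in\m^{d-1}$. The open sets on which $a_i$ generates $\cM$ cover $X$, and $z/(a_1\cdots a_d)$ is a \v Cech $(d-1)$-cocycle of $\cM^{-1}$ for this cover. Its class on $X\setminus X_0$ therefore maps to zero in $\rmH^d_{X_0}(X,\cM^{-1})$. Hence $[z/(a_1\cdots a_d)]=0$ in $\rmH^d_\m(A)$, that is, $z\in Q$. For $d=3$, note that the Gorenstein ring $A/Q$ then has length at most two.
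\end{proof}

\section{Nearly Gorenstein blow-up algebras over regular local rings}

In this section we prove Theorem \ref{intro}. We add the following to Setup \ref{setup}.

\begin{setup}
The ring $A$ is regular with infinite residue field, and $x_1,\dots,x_d$ denotes a regular system of parameters. An ideal is \emph{linear} if it is generated by part of a regular system of parameters. A \emph{model} of $A$ is an integral Gorenstein scheme that is projective and birational over $\Spec A$.
\end{setup}

We start with a construction that supplies all the ideals in our lists. Let $P$ be a linear ideal of height $s\ge2$, let $Y$ be its blow-up, and put $\cP=P\cO_Y$. We use the same letter for the pullbacks of $\cP$.

\begin{prop}\label{construct}
Let $J=\sum_{i=0}^rf_iP^{n_i}$ be a proper ideal of height at least two, where $f_i\in A$ and $n_i\ge0$. Let $\delta\ge0$ be an integer with $J\subseteq P^\delta$ and $r\delta\le s-1$. Assume that the zero locus of $\cN=\cP^{-\delta}J\cO_Y$ is empty or has codimension $r+1$. Let $I=PJ^k$ with $k\ge1$. Then $\R(I)$ and $G(I)$ are Cohen--Macaulay, $X$ is Gorenstein, and
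$$
\omega_X=\cP^{-(s-1-r\delta)}\cJ^{-r},\qquad\text{where }\cJ=J\cO_X .
$$
\end{prop}

\begin{proof}
The ideal $\cN$ is the image of $\cE=\bigoplus_i\cP^{n_i-\delta}\to\cO_Y$, and $X$ is the blow-up of $\cN$. So $X$ is Gorenstein, and Fact \ref{omega} gives $\omega_X=\cP^{1-s}(\cN\cO_X)^{-r}$, which is the stated formula. It also shows that $\cP^n$ has no higher cohomology on $Y$ for $n\ge1-s$.

For $j\ge1$, the sheaf $\cN^j$ has the Buchsbaum--Eisenbud resolution \cite{BE}
$$
0\to\cL_r\to\cdots\to\cL_0=\Sym^j\cE\to\cN^j\to0,
$$
where $\cL_i$ is the kernel of the Koszul map $\bigwedge^i\cE\otimes\Sym^j\cE\to\bigwedge^{i-1}\cE\otimes\Sym^{j+1}\cE$. As $\cE$ is a sum of line bundles, the Koszul complex splits in each multidegree, so $\cL_i$ is a direct summand of $\bigwedge^i\cE\otimes\Sym^j\cE$. Thus $\cL_i\otimes\cP^{e+j\delta}$ is a summand of a sum of sheaves $\cP^n$ with $n\ge e-r\delta$. Together with Fact \ref{omega} $(3)$, this shows that for all $j\ge0$
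\begin{align*}
\rmH^i(X,\cP^e\cJ^j)&=0 &&(i>0,\ e\ge r\delta+1-s),\\
\rmH^0(X,\cP^e\cJ^j)&=P^eJ^j &&(e\ge0).
\end{align*}

These formulas apply to $\cI^n=\cP^n\cJ^{nk}$ for $n\ge0$. For $n\ge1$ we have $\cI^n\omega_X=\cP^{\,n+r\delta+1-s}\cJ^{nk-r}$. If $nk\ge r$, the first formula shows that it has no higher cohomology. If $nk<r$, its derived direct image on $Y$ is $\cP^{\,n+nk\delta+1-s}$, and the same conclusion holds. Now apply Fact \ref{cm}.
\end{proof}

\begin{ex}\label{examples}
In each case below Proposition \ref{construct} shows that $P$ and $J^k$, in a suitable order, form a canonical factorization of $I=PJ^k$. Their sum is $\m$. So $G(I)$ is strictly nearly Gorenstein by Theorem \ref{factor}. We have $k=1$ except in $(5)$.
\begin{itemize}
\item[$(1)$] Let $d=2r+1$ with $r\ge2$, $P=(x_{r+1},\dots,x_d)$, and $J=(x_1,\dots,x_r)$. With $\delta=0$ we get $\omega_X=\cP^{-r}\cJ^{-(r-1)}$.
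\item[$(2)$] Let $d\in\{2r,2r+2\}$ with $r\ge1$. Take $P=\m$ and $\delta=1$, or take $P=(x_{r+1},\dots,x_d)$, of height at least two, and $\delta=0$. Let $J=(x_1,\dots,x_r)+fP^n\ne A$ with $f\notin(x_1,\dots,x_r)$. The ideal $\cP^{-\delta}(x_1,\dots,x_r)\cO_Y$ defines the blow-up of the maximal ideal of $A/(x_1,\dots,x_r)$, an integral scheme on which $f\ne0$. So the proposition applies, and $\omega_X=\cP^{-(d-1-r)}\cJ^{-r}$.
\item[$(3)$] Let $P=\m$ and $J=\m^{\ell-1}$, where $\ell\ge2$ divides $d$ or $d-2$. Here $r=0$ and $\omega_X=\cM^{1-d}$, which is $\cM\cI^{-d/\ell}$ or $\cM^{-1}\cI^{-(d-2)/\ell}$.
\item[$(4)$] Let $r\ell\in\{d,d-2\}$ with $r\ge1$ and $\ell\ge2$. Let $f_1,\dots,f_r$ be elements of order $\ell-1$ whose initial forms are a regular sequence. Take $P=\m$, $\delta=\ell-1$, and $J=(f_1,\dots,f_r)+\m^n$ with $n\ge\ell$. Then $\omega_X=\cM^{-(d-1-r\ell+r)}\cJ^{-r}$.
\item[$(5)$] Let $P=\m$, $J=(x_1,\dots,x_{d-1})+\m^n$ with $n\ge1$, $\delta=1$, and $r=k=d-1$. Then $\omega_X=\cJ^{-(d-1)}=\cM\cI^{-1}$.
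\end{itemize}
\end{ex}

For the converse we need three lemmas on models. The models are not assumed to be normal.

\begin{lem}\label{crepant}
Let $\sigma:Z\to Y$ be a morphism of models. Then $\sigma$ is an isomorphism in each of the following cases.
\begin{itemize}
\item[$(1)$] $\sigma$ is finite and $\omega_{Z/Y}=\cO_Z$.
\item[$(2)$] $Y$ is regular and $\omega_{Z/Y}\subseteq\cO_Z$.
\end{itemize}
\end{lem}

\begin{proof}
In case $(1)$ the conductor is the unit ideal.

In case $(2)$, $Y$ is locally factorial, so $\sigma$ is the blow-up of a closed subscheme of codimension at least two. Suppose this subscheme is nonempty. Let $\xi$ be a generic point of its preimage, and let $B=\cO_{Y,\sigma(\xi)}$. The normalization of the one-dimensional ring $\cO_{Z,\xi}$ is finite, by Rees's theorem \cite[Theorem 9.2.2]{SH}. Let $V$ be its localization at a maximal ideal. Fact \ref{omega} $(1)$, $(2)$ give $\omega_{V/B}\subseteq V$.

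On the other hand, $V$ is a divisorial valuation ring of $B$. By \cite[Proposition 3]{Ab} it is reached by finitely many local quadratic transforms $B=B_0\subset\cdots\subset B_n=V$. Here $n\ge1$ and $\dim B_i\ge2$ for $i<n$. Hence $\omega_{V/B}=\prod_{i<n}(\m_{B_i}V)^{1-\dim B_i}\supsetneq V$, a contradiction.
\end{proof}

\begin{lem}\label{order}
Let $Z$ be a model and $J\neq0$ an ideal such that $\m\cO_Z$ and $J\cO_Z$ are invertible. If $\omega_Z=(J\cO_Z)^{-\alpha}(\m\cO_Z)^{-\beta}$, then $\alpha\,\rmo(J)+\beta=d-1$.
\end{lem}

\begin{proof}
Let $Y$ be the blow-up of $\m$. The morphism $Z\to Y$ is an isomorphism over the generic point of the exceptional divisor. There $\omega_Y=(\m\cO_Y)^{1-d}$, and the valuation is the order.
\end{proof}

A \emph{general} element of an ideal $J$ is one whose class avoids finitely many given proper subspaces of $J/\m J$.

\begin{lem}\label{cut}
Let $Z$ be a model. Let $J$ be an ideal with $\rmo(J)=1$ and $\height J\ge2$ such that $\cJ=J\cO_Z$ is invertible. For general $x\in J$, the divisor $H\subseteq Z$ with ideal $x\cJ^{-1}$ is a model of the regular local ring $A/(x)$, and its dualizing sheaf over $A/(x)$ is $\omega_H=(\cJ\omega_Z)|_H$.
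\end{lem}

\begin{proof}
Choose a closed set $\Sigma\supseteq V(J)$ of codimension at least two in $\Spec A$ outside which $Z\to\Spec A$ is an isomorphism. Let $\Sigma'$ be its preimage. A general $x\in J$ lies outside $\m^2$ and generates $\cJ$ at the generic points of $\Sigma'$.

Then $H$ is a Cartier divisor, hence Gorenstein, and it has no component inside $\Sigma'$. Its dense open subset $H\setminus\Sigma'=V(x)\setminus\Sigma$ is integral. So $H$ is a model of $A/(x)$. Finally, compute the dualizing complex of $H$ over $A$ by adjunction, once through $Z$ and once through $A/(x)$. This gives $(x^{-1}\cJ\omega_Z)|_H=\omega_H\otimes(x^{-1}\cO_Z)|_H$, compatibly with the trivializations outside $\Sigma'$.
\end{proof}

Suppose $G$ is strictly nearly Gorenstein, and put $\alpha_1=b+1$ and $\alpha_2=b$. Since $J_1J_2$ is a reduction of $I$, we have $\rmo(I)=\rmo(J_1)+\rmo(J_2)\ge2$. We first treat the case of equality, where neither factor needs to be $\m$.

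\begin{prop}\label{two}
Assume that $G$ is strictly nearly Gorenstein and $\rmo(I)=2$. Then one of $J_1,J_2$ is linear, and $I$ is one of the ideals in Example \ref{examples} $(1)$, $(2)$. If $J_1=J_2=\m$, then $I=\m^2$. If $J_i=\m\ne J_{3-i}$, then $I$ is as in $(2)$ with $P=\m$ and $r=\alpha_{3-i}$.
\end{prop}

\begin{proof}
Both $J_i$ have order one and height at least two. Put
$$
r_i=\dim_{A/\m}(J_i+\m^2)/\m^2,\qquad p_i=\alpha_i-r_i,\qquad\varepsilon=d-1-\alpha_1-\alpha_2 .
$$
Since $J_1+J_2=\m$, we have
\begin{equation}\label{excess}
0\le r_1+r_2-d=-1-\varepsilon-p_1-p_2 .
\end{equation}

\begin{claim}\label{numbers}
\begin{itemize}
\item[$(a)$] If $r_1+r_2>d$, then $\varepsilon=0$.
\item[$(b)$] If $J_i\ne\m$ is linear, then $p_i=-1$.
\item[$(c)$] If $J_i$ is not linear, then $p_i(\rho_i-1)=\varepsilon$ for some integer $\rho_i\ge2$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim \ref{numbers}]
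Suppose $J_i\ne\m$. Applying Lemma \ref{cut} to $J_i$ lowers each of $d$, $r_i$, $\alpha_i$ by one and leaves $\alpha_{3-i}$ unchanged. The images of $J_1$ and $J_2$ are nonzero, and their sum is the maximal ideal. We can repeat this as long as the image of $J_i$ has order one and height at least two.

$(a)$ If some $J_i$ equals $\m$, use Lemma \ref{order}. Otherwise cut by $c=d-r_2$ general elements of $J_1$, which is allowed because $c<r_1$. Then $J_2$ becomes the maximal ideal, and $J_1$ still has order one. Lemma \ref{order} gives $(\alpha_1-c)+\alpha_2=d-c-1$.

$(b)$ Localize at the prime ideal $J_i$. Then $J_{3-i}$ becomes the unit ideal, and Lemma \ref{order} gives $\alpha_i=r_i-1$.

$(c)$ Here $\height J_i>r_i$, so we can cut by $r_i$ general elements $x_1,\dots,x_{r_i}$ of $J_i$. We obtain a model $H$ of $\overline A=A/(x_1,\dots,x_{r_i})$. The ideal $J_{3-i}\overline A$ is maximal, the ideal $J_i\overline A$ is nonzero of some order $\rho_i\ge2$, and
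\begin{equation}\label{H}
\omega_H=(J_i\cO_H)^{-p_i}(\m\cO_H)^{-\alpha_{3-i}} .
\end{equation}
Lemma \ref{order} gives $p_i\rho_i+\alpha_{3-i}=d-r_i-1$, that is, $p_i\rho_i=\varepsilon+p_i$.
\end{proof}

Suppose that neither $J_i$ is linear. By $(c)$ the integers $\varepsilon,p_1,p_2$ have the same sign, and by \eqref{excess} they are negative. Then $r_1+r_2-d\ge2$, which contradicts $(a)$. So at least one $J_i$ is linear.

\begin{claim}\label{normalform}
There is a pair $(P,J)$ as in Example \ref{examples} $(1)$ or $(2)$ such that $\cI=PJ\cO_X$ and $\omega_X$ is given by the formula stated there.
\end{claim}

\begin{proof}[Proof of Claim \ref{normalform}]
First suppose that both $J_i$ are linear. We take $\{P,J\}=\{J_1,J_2\}$.

If both equal $\m$, then $\varepsilon=0$, and we are in $(2)$ with $r=d/2$, $f=1$, $n=1$. If $P=\m\ne J$, then $\varepsilon=0$. By $(b)$, $J=(x_1,\dots,x_r,f)$ is linear of height $r+1$, where $-r$ is the exponent of $J$ in $\omega_X$. This is $(2)$ with $n=0$.

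If neither equals $\m$, then $r_1+r_2-d=1-\varepsilon$ and $r_1=r_2+1$. By $(a)$, $r_1+r_2$ is $d$ or $d+1$. The first case is $(1)$. In the second, $\varepsilon=0$, and we choose minimal generators $x_1,\dots,x_r,f$ of $J$ such that $x_1,\dots,x_r$ and $d-r$ generators of $P$ generate $\m$. This is again $(2)$ with $n=0$.

Now suppose that $J_i$ is not linear and that $P=J_{3-i}$ is linear. If $P=\m$, then $\varepsilon=p_i=0$ by $(a)$ and $(c)$. If $P\ne\m$, then \eqref{excess} reads $r_1+r_2-d=-p_i\rho_i$. Were this positive, $(a)$ and $(c)$ would give $p_i=0$, a contradiction. So again $\varepsilon=p_i=0$, and moreover $r_1+r_2=d$.

Put $r=r_i=\alpha_i$. Then $\alpha_{3-i}=d-1-r$, and so $d\in\{2r,2r+2\}$. Keep $x_1,\dots,x_r$, $\overline A$, and $H$ from the proof of $(c)$. If $P\neq\m$, we can write $P=(x_{r+1},\dots,x_d)$. Let $\overline Y$ be the blow-up of the maximal ideal of $\overline A$. By \eqref{H} we have $\omega_{H/\overline Y}=\cO_H$, so $H=\overline Y$ by Lemma \ref{crepant} $(2)$. Thus $J_i\cO_{\overline Y}$ is invertible. If $f\in A$ lifts a greatest common divisor of $J_i\overline A$, it follows that
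$$
J_i\cO_{\overline Y}=fP^n\cO_{\overline Y}\qquad\text{for some }n\ge0 .
$$
Put $J=(x_1,\dots,x_r)+fP^n$, and let $Y$ and $\delta$ be as in Example \ref{examples} $(2)$. The ideals $\cP^{-\delta}J_i\cO_Y$ and $\cP^{-\delta}J\cO_Y$ both contain the ideal of $\overline Y$ in $Y$, and they agree modulo it. So they are equal. Since $X$ dominates $Y$, we get $\cJ_i=J\cO_X$.
\end{proof}

Let $I^*=PJ$, and let $X^*$ be its blow-up. Because $I^*\cO_X=\cI$ is invertible and ample, there is a finite morphism $X\to X^*$. Claim \ref{normalform} and Example \ref{examples} give $\omega_{X/X^*}=\cO_X$. Hence $X=X^*$ by Lemma \ref{crepant} $(1)$. Both $G(I)$ and $G(I^*)$ are Cohen--Macaulay, so Lemma \ref{sections} $(1)$ yields $I=\Gamma(\cI)=I^*$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Put $\ell=\rmo(I)$. The ring $G(I)$, or equivalently $\R'(I)$, is strictly nearly Gorenstein if and only if one of the following holds, for a suitable regular system of parameters.
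\begin{itemize}
\item[$(1)$] $d=2r+1$ and $I=(x_1,\dots,x_r)(x_{r+1},\dots,x_d)$.
\item[$(2)$] $d\in\{2r,2r+2\}$ with $r\ge1$, and $I=P\cdot[(x_1,\dots,x_r)+fP^n]$, where $P$ is $\m$ or $(x_{r+1},\dots,x_d)$, $n\ge0$, $f\notin(x_1,\dots,x_r)$, and $fP^n\ne A$.
\item[$(3)$] $\ell\ge3$, $G(I)$ is Cohen--Macaulay, $I=\m(I:\m)+\Gamma(\cM\cI)$, and either
$$
\ell\mid d \ \text{ and }\ \omega_X=\cM\,\cI^{-d/\ell},\qquad\text{or}\qquad
\ell\mid d-2 \ \text{ and }\ \omega_X=\cM^{-1}\cI^{-(d-2)/\ell}.
$$
\end{itemize}
In case $(3)$ the ideal $\m(I:\m)$ is a reduction of $I$, and $\rma(G(I))$ equals $-d/\ell$ or $-1-(d-2)/\ell$, respectively.
\end{thm}

\begin{proof}
Conditions $(1)$ and $(2)$ are sufficient by Example \ref{examples}. Assume $(3)$. By Nakayama's lemma the equality for $I$ gives $\cI=\m(I:\m)\cO_X$; in particular $\cM$ is invertible. The formula for $\omega_X$ then says that $\m$ and $I:\m$, in a suitable order, form a canonical factorization. So Theorem \ref{factor} applies.

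Conversely, let $G$ be strictly nearly Gorenstein. By Proposition \ref{two} we may assume $\ell\ge3$. Then one of $J_1,J_2$ lies in $\m^2$, so the other equals $\m$. The first is therefore contained in $I:\m$, and Theorem \ref{factor} gives $I=\m(I:\m)+\Gamma(\cM\cI)$. Lemma \ref{order} shows that
\begin{equation}\label{types}
\begin{aligned}
J_2=\m\quad&\Longrightarrow\quad\omega_X=\cM\,\cI^{-b-1}\ \text{ and }\ (b+1)\ell=d,\\
J_1=\m\quad&\Longrightarrow\quad\omega_X=\cM^{-1}\cI^{-b}\ \text{ and }\ b\ell=d-2 .
\end{aligned}
\end{equation}
Since $\rma(G)=-b-1$, the proof is complete.
\end{proof}

Note that \eqref{types} also holds when $\ell=2$.

\begin{cor}\label{saturated}
Assume that $\depth A/I>0$. Then $G(I)$ is strictly nearly Gorenstein if and only if $d=2r+1$ and $I=(x_1,\dots,x_r)(x_{r+1},\dots,x_d)$.
\end{cor}

\begin{proof}
Case $(3)$ of Theorem \ref{main} is excluded by Corollary \ref{rigid}. In case $(2)$ write $I=PJ$. Then $\m(P\cap J)\subseteq I$ and $J=(x_1,\dots,x_r)+(P\cap J)$. If $\depth A/I>0$, then $P\cap J=PJ$, and Nakayama's lemma gives $J=(x_1,\dots,x_r)$. This contradicts the choice of $f$.
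\end{proof}

\begin{cor}\label{reesreg}
The ring $\R(I)$ is strictly nearly Gorenstein if and only if one of the following holds.
\begin{itemize}
\item[$(1)$] $d=3$ and $I=\m$.
\item[$(2)$] $d\in\{2,4\}$ and $I=\m\,[(x_1)+f\m^n]$, where $n\ge0$, $f\notin(x_1)$, and $f\m^n\ne A$.
\item[$(3)$] $I$ satisfies condition $(3)$ of Theorem \ref{main} with $\ell\in\{d,d-2\}$.
\end{itemize}
In every case $\rmo(I)$ is $d$ or $d-2$.
\end{cor}

\begin{proof}
Since $\rma(G(\m))=-d$, case $(1)$ of Theorem \ref{rees} is $(1)$ here. By \eqref{types}, its other two cases say that $G$ is strictly nearly Gorenstein with $J_2=\m$ and $\ell=d$, or with $J_1=\m$ and $\ell=d-2$. For $\ell=2$ apply Proposition \ref{two} and Example \ref{examples} $(2)$. For $\ell\ge3$, the integer $\ell$ cannot divide both $d$ and $d-2$, so it determines which $J_i$ equals $\m$.
\end{proof}

The case $d=2$ is \cite[Conjecture 4.14]{EY}.

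\begin{cor}\label{dim2}
Let $d=2$, and assume that $I$ is not a parameter ideal. Then $\R'(I)$ is nearly Gorenstein if and only if $I=\m^\ell$ with $\ell\ge2$, or $I=\m(x_1,x_2^n)$ with $n\ge1$. In particular such an ideal is integrally closed.
\end{cor}

\begin{proof}
Suppose $G$ is Gorenstein, so that $\omega_X=\cI^{-b}$. Lemma \ref{crepant} $(2)$, applied to $X\to\Spec A$, gives $b\ge1$. The reduction number of $I$ is $\rma(G)+2=1-b$ by \cite[Lemma 2.7]{EY}, so $I$ is a parameter ideal, contrary to assumption.

We may therefore use Theorem \ref{main}. Case $(2)$ gives the ideals $\m(x_1,x_2^n)$. In case $(3)$ we have $\omega_X=\cM^{-1}$. By Lemma \ref{crepant} $(2)$, $X$ is then the blow-up of $\m$, and $I=\Gamma(\cI)=\m^\ell$. The converse is contained in Example \ref{examples}. These ideals are integrally closed by Zariski's product theorem.
\end{proof}

\section{Finitely supported ideals}

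In this last section $A$ is regular with algebraically closed residue field. An $\m$-primary ideal is \emph{finitely supported} if it becomes invertible after finitely many blow-ups of closed points \cite{L1}. For $d=2$ every $\m$-primary ideal has this property.

We recall the related terms. Let $A=A_0\subset A_1\subset\cdots$ be local quadratic transforms at closed points, with maximal ideals $\m_i$. The \emph{transforms} of an ideal $J$ are defined by $J^{(0)}=J$ and $J^{(i)}A_{i+1}=\m_i^{o_i}J^{(i+1)}$, where $o_i$ is the order of $J^{(i)}$ in $A_i$. One has $o_0\ge o_1\ge\cdots$. The ring $A_i$ is a \emph{base point} of $J$ if $o_i>0$. A finitely supported ideal has finitely many base points, and becomes invertible when all of them are blown up.

\begin{thm}\label{fs}
Let $I$ be a finitely supported $\m$-primary ideal. The following are equivalent.
\begin{itemize}
\item[$(1)$] $G(I)$ is strictly nearly Gorenstein.
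\item[$(2)$] $\R'(I)$ is strictly nearly Gorenstein.
\item[$(3)$] Either $I=\m^\ell$, where $\ell\ge2$ divides $d$ or $d-2$, or $I=\m\,(x_1,\dots,x_{d-1},x_d^{\,n})^{d-1}$ for some regular system of parameters and some $n\ge1$.
\end{itemize}
Moreover, $\R(I)$ is strictly nearly Gorenstein exactly for the ideals of the second kind and, when $d\ge3$, for $\m^{d-2}$.
\end{thm}

\begin{proof}
By Theorem \ref{factor} and Example \ref{examples} $(3)$, $(5)$, only $(1)\Rightarrow(3)$ needs proof. The last assertion then follows from Theorem \ref{rees}.

Put $\ell=\rmo(I)$. One of $J_1,J_2$ equals $\m$; for $\ell=2$ this holds by Proposition \ref{two}, since $\m$ is the only linear $\m$-primary ideal. Call the other one $J$, so that $\rmo(J)=\ell-1$. As $\m J$ is a reduction of $I$, the ideals $I$ and $J$ have the same base points. Let $Y$ be the blow-up of $\m$. By \eqref{types} there is an integer $m\ge0$ such that
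$$
m\ell\in\{d,d-2\}\qquad\text{and}\qquad\omega_{X/Y}=(\cM^{1-\ell}J\cO_X)^{-m}.
$$
If $A$ is the only base point, then $X=Y$ and $I=\Gamma(\cI)=\m^\ell$. Assume that there are others. Let $Z$ be obtained by blowing up all of them, so that we have morphisms $Z\to X\to Y$.

\begin{claim}\label{orders}
One has $m=1$ and $\ell=d$, and the transform of $J$ has order $d-1$ at every base point.
\end{claim}

\begin{proof}[Proof of Claim \ref{orders}]
Let $A_0\subset\cdots\subset A_h$ be a maximal chain of base points, so $h\ge1$. Let $E\cong\mathbb P^{d-1}$ be the exceptional divisor of $A_h$ in $Z$, with valuation $v$. The restriction of $I\cO_Z$ to $E$ is $\cO(o_h)$, which is ample. So the image of $E$ in $X$ is a divisor, and $Z\to X$ is finite over its generic point. By Fact \ref{omega} $(2)$ we get $v(\omega_{Z/X})\ge0$. Now
$$
v(\omega_{Z/Y})=-(d-1)\sum_{i=1}^hv(\m_i)\qquad\text{and}\qquad v(\omega_{X/Y})=-m\sum_{i=1}^ho_i\,v(\m_i).
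$$
Hence $\sum_{i=1}^h(mo_i-d+1)\,v(\m_i)\ge0$, and in particular $m\ge1$. On the other hand,
$$
mo_i\le m(\ell-1)\le d-m\le d-1 .
$$
All these inequalities must therefore be equalities.
\end{proof}

Let $A_i\subset A_{i+1}$ be base points. Let $E_i\cong\mathbb P^{d-1}$ be the exceptional divisor of the blow-up of $A_i$, and let $y\in E_i$ be the point given by $A_{i+1}$. The base points on $E_i$ are the common zeros of the initial forms of degree $d-1$ of $J^{(i)}$.

By Claim \ref{orders} these forms have multiplicity $d-1$ at $y$, so they are polynomials in the $d-1$ coordinates that vanish at $y$. Their zero set is a cone with vertex $y$. Being finite, it is $\{y\}$. Thus the forms have no common zero on $\mathbb P^{d-2}$. They generate $J^{(i+1)}\cO_{E_i,y}$, so no base point on $E_{i+1}$ lies on the strict transform of $E_i$.

Consequently the base points form a single chain $A_0\subset\cdots\subset A_{n-1}$, and there is a regular system of parameters with
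$$
\m_i=(x_1/x_d^i,\dots,x_{d-1}/x_d^i,\,x_d)\qquad(0\le i<n).
$$
Indeed, a linear change of parameters achieves this for $i=1$. If it holds for some $i\ge1$, then $A_{i+1}$ lies in the chart where $x_d$ generates $\m_i$, by the previous paragraph. We then replace $x_j$ by $x_j-c_jx_d^{i+1}$ for suitable $c_j\in A$ and all $j<d$.

The ideal $\q=(x_1,\dots,x_{d-1},x_d^n)$ has exactly these base points, with order one at each. Put $I^*=\m\q^{d-1}$. Then $I\cO_Z=I^*\cO_Z$, so $I$ and $I^*$ have the same integral closure.

The blow-up $X^*$ of $I^*$ is obtained from $Y$ by blowing up the ideal $(x_1/x_d,\dots,x_{d-1}/x_d,\,x_d^{n-1})$ of $A_1$. It is normal, since its charts are regular or are hypersurfaces $zw=x_d^{n-1}$. Hence $X^*$ is the normalization of $X$. Claim \ref{orders} gives $\omega_X=\cM\cI^{-1}$, and Example \ref{examples} $(5)$ gives the same formula on $X^*$. By Lemma \ref{crepant} $(1)$ we conclude that $X^*=X$, and so $I=\Gamma(\cI)=I^*$.
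\end{proof}

In all the explicit lists above, $I$ is the product of its two factors. We do not know whether this is always so.

\begin{ques}
In case $(3)$ of Theorem \ref{main}, is $I$ equal to its reduction $\m(I:\m)$?
\end{ques}

\end{document}
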